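\documentclass[11pt, reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\paren}[1]{\left( #1 \right)}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fI}{\mathcal I}
\newcommand{\fS}{\mathcal S}
\newcommand{\fX}{\mathcal X}
\DeclareMathOperator{\inter}{int}

\title[A short proof of the separator theorem for spheres]{A short proof of the separator theorem for intersection graphs of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Fox and Tidor proved that the intersection graph of $n$ spheres in $\R^d$ with $m$ intersecting pairs has a balanced separator of size $O_d(m^{1/d}n^{1-2/d})$. We give a short elementary proof of this theorem and of its refinement in terms of the degree sequence. The proof uses one greedy packing and one randomly shifted grid. It extends to mixtures of fat convex bodies and their boundaries, and a different choice of cut gives the optimal dependence on $d$.
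\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A set $\fX$ of vertices in an $n$-vertex graph $G$ is a \emph{$c$-balanced separator} if no component of $G\setminus\fX$ has more than $cn$ vertices. When $c=\tfrac23$ it is called a \emph{balanced separator}. Planar graphs have balanced separators of size $O(\sqrt n)$ by a theorem of Lipton and Tarjan \cite{LT79}. Miller, Teng, Thurston, and Vavasis \cite{MTTV97} found a geometric generalization: if $n$ balls in $\R^d$ cover no point more than $p$ times, then their intersection graph has a balanced separator of size $O_d(p^{1/d}n^{1-1/d})$. Simple proofs of results of this kind were given by Smith and Wormald \cite{SW98} and by Har-Peled \cite{Har11}, who locate a smallest region holding a fixed fraction of the objects and cut at random near it. (Throughout, $n,d\geq 2$, and the constant in $O_d(\cdot)$ may depend on $d$.)

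Spheres are harder to separate than balls, since they can be deeply nested without intersecting. In the plane one can appeal to the separator theorem for string graphs \cite{Lee17,DRSW26}. In higher dimensions, Davies, Georgakopoulos, Hatzel, and McCarty \cite{DGHM25} obtained strongly sublinear separators when the graph is $K_{t,t}$-free. Fox and Tidor \cite{FT26} then proved the following theorem and showed that it is tight.

\begin{theorem}[\cite{FT26}]
\label{thm:main}
If $G$ is the intersection graph of $n$ spheres in $\R^d$ and $G$ has $m$ edges, then $G$ has a balanced separator of size $O_d(m^{1/d}n^{1-2/d})$.
\end{theorem}

We know of two earlier proofs. Fox and Tidor remove the vertices of high degree, dispose of nested spheres by a case analysis, and cut along a random sphere. Spalding-Jamieson and Stock \cite{SS26} center the configuration by a M\"obius transformation and cut along a random great sphere. The second proof also allows mixtures of balls and spheres, improves the constant to the optimal $O(\sqrt d)$, and gives an algorithm running in expected linear time. Both proofs examine the cross-section of each sphere with the cut. They bound the probability that this cross-section is small, select some of the spheres with large cross-section, and control the selection by the areas of spherical caps. Both then iterate to reach balance $\tfrac23$.

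In this paper we give a simpler proof, based on two changes. First, we select the spheres \emph{before} choosing the cut, by the greedy rule from the Vitali covering lemma. As a result no cross-sections appear, and the only probability we need is that of the cut meeting a given ball. Second, we work with sets that contain a majority of the spheres. Any two such sets intersect, and because of this a small piece of a grid gives balance $\tfrac12$ in one round. There is no iteration, no conformal map, no preliminary removal of high-degree vertices, and no lemma on nested spheres.

Three ingredients come from \cite{FT26}: comparing a length with $\deg(S)^{1/(d-1)}$, deleting the neighborhoods of greedily chosen spheres that bound disjoint balls, and deleting the neighborhood of a smallest sphere that surrounds many others. Our cut combines the smallest region of \cite{SW98,Har11} (see also \cite{BBKMZ20}) with the shifted grids of Hochbaum and Maass \cite{HM85}. Following the component that holds a majority of the vertices is a familiar device, used for example in \cite{AST90}.

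Section~\ref{sec:spheres} contains the whole proof of Theorem~\ref{thm:main}, in the stronger degree-sequence form of \cite[Theorem 3.1]{FT26}. In Section~\ref{sec:further} we show that the same argument gives a common generalization of \cite[Theorem 4.3]{FT26}, on boundaries of fat convex bodies, and of the size bound in \cite{SS26}. We do not consider running times.

\section{Separators for intersection graphs of spheres}
\label{sec:spheres}

Let $\fS$ be a collection of $n$ spheres in $\R^d$, and let $G(\fS)$ be its intersection graph. For $S\in\fS$, write $N(S)$ for its set of neighbors, $r(S)>0$ for its radius, $B(S)$ for the closed ball it bounds, and $B^*(S)$ for the concentric closed ball of radius $3r(S)$. Note that
\begin{equation}
\label{eq:inside}
\text{a connected set that meets $B(S)$ but not $S$ lies in $\inter B(S)$.}
\end{equation}
So there are two ways to deal with a sphere $S$ near a cut. We can delete $S$ at cost $1$, or we can delete $N(S)$ at cost $\deg(S)$, which seals off all of $B(S)$. We do the first when $S$ is small compared with its degree, and the second for a packing chosen from the other spheres.

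\begin{theorem}[\cite{FT26}]
\label{thm:degree}
For every collection $\fS$ of $n$ spheres in $\R^d$, the graph $G(\fS)$ has a $\tfrac12$-balanced separator of size $O_d(W^{1-1/d})$, where
\[W=\sum_{S\in\fS}\deg(S)^{\frac1{d-1}}.\]
\end{theorem}

By concavity $W\leq n(2m/n)^{1/(d-1)}$, so $W^{1-1/d}\leq(2m)^{1/d}n^{1-2/d}$ and Theorem~\ref{thm:main} follows.

Call a subset of $\R^d$ \emph{heavy} if it entirely contains more than $n/2$ members of $\fS$. Any two heavy sets contain a common sphere, and hence intersect. We first construct the cut.

\begin{lemma}
\label{lem:grid}
After translating and scaling $\fS$, there is a random set $H\subseteq[-1,2]^d$ such that
\begin{enumerate}[(a)]
\item $H$ always meets every compact connected heavy set, and
\item $H$ meets any given ball of radius $r$ with probability at most $2dr$.
\end{enumerate}
\end{lemma}

\begin{proof}
Translate and scale so that $[0,1]^d$ is a smallest heavy axis-parallel cube. Choose $t\in[0,1]$ uniformly, and let $H$ be the union of the boundaries of the $2^d$ unit cubes that tile $[t-1,t+1]^d$.

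A compact connected heavy set meets the heavy set $[0,1]^d$, so it meets one of these $2^d$ cubes. If it missed $H$, it would lie in the interior of that cube and hence in a smaller cube, contrary to minimality. This proves (a). If a ball of radius $r$ meets $H$, then one of its $d$ coordinate projections meets $t+\Z$. Each projection is an interval of length $2r$, which gives (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Put $k=W^{1-1/d}$. We may assume $k>0$, as otherwise there are no edges. Take $H$ from Lemma~\ref{lem:grid} and let $\rho(S)=\min\{r(S),1\}$. By (b), and since probabilities are at most $1$,
\[\Pr[H\text{ meets }S]\leq 2d\rho(S)\qquad\text{and}\qquad\Pr[H\text{ meets }B^*(S)]\leq 6d\rho(S).\]
Call $S\in\fS$ \emph{large} if it meets $[-1,2]^d$ and
\[\deg(S)<k\rho(S)^{d-1}.\]
This notion does not depend on $H$. The separator is the union $\fX$ of the following three sets.

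\vspace{5pt}\noindent\textbf{Step 1:}
Let $\fX_1$ consist of the spheres that meet $H$ and are not large. A sphere that is not large either never meets $H$ or has $\rho(S)\leq(\deg(S)/k)^{1/(d-1)}$. Hence
\[\E|\fX_1|\leq 2d\,Wk^{-1/(d-1)}=2dk.\]

\vspace{5pt}\noindent\textbf{Step 2:}
Go through the large spheres whose balls are not heavy, in order of decreasing radius. Select a sphere if its ball is disjoint from the balls of all spheres selected so far. Let $\fI$ be the set of selected spheres, and let $\fX_2$ be the union of $N(S)$ over all $S\in\fI$ for which $B^*(S)$ meets $H$.

For $S\in\fI$, the ball $B(S)$ contains a ball of radius $\rho(S)\leq1$ that meets $[-1,2]^d$. These balls are disjoint and lie in $[-3,4]^d$, so comparing volumes gives $\sum_{S\in\fI}\rho(S)^d=O_d(1)$. Since $\fI$ does not depend on $H$,
\[\E|\fX_2|\leq\sum_{S\in\fI}6d\rho(S)\deg(S)\leq 6dk\sum_{S\in\fI}\rho(S)^d=O_d(k).\]

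\vspace{5pt}\noindent\textbf{Step 3:}
Among the large spheres whose balls are heavy, let $S_0$ have the least radius, and put $\fX_3=N(S_0)$. If there is no such sphere, put $\fX_3=\emptyset$. Large spheres have degree less than $k$, so $|\fX_3|<k$.

\vspace{5pt}
Thus $|\fX|=O_d(k)$ for some choice of $H$, and it remains to check the balance.

\begin{claim}
\label{claim:balance}
For every choice of $H$, no component of $G(\fS)\setminus\fX$ has more than $n/2$ vertices.
\end{claim}

Suppose that some component does, and let $U$ be the union of its spheres. Then $U$ is compact, connected, and heavy. If $N(S)\subseteq\fX$, then the component contains no neighbor of $S$. It has at least two vertices, so it does not contain $S$ either, and hence $U$ misses $S$. By \eqref{eq:inside},
\begin{equation}
\label{eq:trap}
\text{if $N(S)\subseteq\fX$ and $U$ meets $B(S)$, then $U\subseteq\inter B(S)$.}
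\end{equation}
By (a), some sphere $T$ of the component meets $H$. Since $T\notin\fX_1$, it is large.

Suppose $B(T)$ is heavy. Then $S_0$ exists, and the heavy sets $U$ and $B(S_0)$ meet. By \eqref{eq:trap} we have $T\subseteq\inter B(S_0)$, so $r(T)<r(S_0)$. This contradicts the choice of $S_0$.

Suppose $B(T)$ is not heavy. By the greedy rule, there is $S\in\fI$, possibly $T$ itself, such that $B(S)$ meets $B(T)$ and $r(S)\geq r(T)$. Then $T\subseteq B^*(S)$, so $B^*(S)$ meets $H$ and $N(S)\subseteq\fX_2$. Moreover $T$ meets $B(S)$, since otherwise \eqref{eq:inside} would give $B(S)\subseteq\inter B(T)$ and $r(S)<r(T)$. Now \eqref{eq:trap} gives $U\subseteq B(S)$, which is impossible because $U$ is heavy and $B(S)$ is not. This proves the claim and the theorem.
\end{proof}

\section{Further results}
\label{sec:further}

Because the proof never looks at a cross-section, it makes little use of the shape of either the objects or the cut. Here we vary both. A convex body is \emph{$C$-fat} if, for some $s>0$, it contains a ball of radius $s$ and lies in a ball of radius $Cs$.

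\begin{theorem}
\label{thm:fat}
Let $\fS$ be a collection of $n$ sets in $\R^d$, each of which is a $C$-fat convex body or the boundary of one, and let $W=\sum_{S\in\fS}\deg(S)^{1/(d-1)}$. Then $G(\fS)$ has a balanced separator of size
\[O\paren{C\sqrt d\,W^{1-1/d}},\]
where the implied constant is absolute. If $G(\fS)$ has $m$ edges, this is $O(C\sqrt d\,m^{1/d}n^{1-2/d})$.
\end{theorem}

The case $C=1$ is the size bound of Spalding-Jamieson and Stock, who also showed that the factor $\sqrt d$ is necessary \cite[Theorems 1.1 and 1.2]{SS26}. As in their work, this factor comes from projecting in a random direction. We cut the projection into randomly shifted intervals, as is done in locality-sensitive hashing \cite{DIIM04}, and no M\"obius transformation is needed.

In this section a set is \emph{heavy} if it contains more than $2n/3$ members of $\fS$, and $D_R$ denotes the closed ball of radius $R$ about the origin.

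\begin{lemma}
\label{lem:slabs}
Let $\fS$ be as in Theorem~\ref{thm:fat} and put $\lambda=82\sqrt d$. After translating and scaling $\fS$, there is a random set $H\subseteq D_2$ such that
\begin{enumerate}[(a)]
\item $H$ always meets every compact connected heavy set, and
\item $H$ meets any given ball of radius $r$ with probability at most $\lambda r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Mark $n$ distinct points, one in each member of $\fS$. Translate and scale so that $D_1$ is a smallest ball containing more than $n/2$ marked points. Call an ordered pair $(p,q)$ of marked points \emph{far} if $\|p-q\|\geq1$. By minimality, for each $p$ at most $n/2$ of the pairs $(p,q)$ are not far. So every heavy set contains more than $\frac{2n}3\cdot\frac n6=n^2/9$ far pairs.

Let $g$ be a standard Gaussian vector in $\R^d$ and let $f(x)=20\langle g,x\rangle$. For a far pair, $f(p)-f(q)$ is normal with standard deviation at least $20$, so $|f(p)-f(q)|\leq1$ has probability at most $1/20$. By Markov's inequality, the probability that this happens for at least $n^2/9$ far pairs is at most $9/20$, and the probability that $\|g\|^2>4d$ is at most $1/4$. Fix $g$ for which neither event occurs. Then $f$ maps every connected heavy set onto an interval of length greater than $1$.

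Choose $t\in[1,2]$ uniformly and put
\[H=\partial D_t\cup\{x\in D_2: f(x)\in t+\Z\}.\]
A connected heavy set shares a marked point with $D_1$, so it either meets $\partial D_t$ or lies in $D_t$. In the latter case it meets the second part of $H$, because its image under $f$ meets $t+\Z$. This proves (a). The maps $\|\cdot\|$ and $f$ send a ball of radius $r$ to intervals of length at most $2r$ and $40\|g\|r\leq80\sqrt d\,r$, respectively. This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fat}]
For $S\in\fS$, let $B(S)$ be the corresponding convex body, so that $\partial B(S)\subseteq S\subseteq B(S)$. Let $r(S)$ be the radius of the smallest ball containing $S$. This ball also contains $B(S)$, and we let $B^*(S)$ be the concentric ball of radius $3r(S)$. We may assume $W>0$. Put
\[\Sigma=4CW^{1-1/d}\qquad\text{and}\qquad k=\Sigma/(4C)^d,\]
so that $Wk^{-1/(d-1)}=\Sigma$. With this $k$, with $H$ from Lemma~\ref{lem:slabs}, and with $D_2$ in place of $[-1,2]^d$, define $\rho$, the large members, $\fI$, and $\fX=\fX_1\cup\fX_2\cup\fX_3$ exactly as in Section~\ref{sec:spheres}.

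Apart from (a) and the fact that heavy sets intersect, the proof of Claim~\ref{claim:balance} used only the following properties of members $S,T\in\fS$.
\begin{itemize}
\item $S$ is compact and connected, and \eqref{eq:inside} holds. The latter is true because $\partial B(S)\subseteq S$.
\item If $T\subseteq\inter B(S)$, then $r(T)<r(S)$. This is true because $T$ is then a compact subset of an open ball of radius $r(S)$.
\item If $B(T)$ meets $B(S)$ and $r(T)\leq r(S)$, then $T\subseteq B^*(S)$. This is true because $B(T)$ has diameter at most $2r(S)$.
\end{itemize}
Hence no component of $G(\fS)\setminus\fX$ has more than $2n/3$ vertices.

To bound the size, take $S\in\fI$ and shrink $B(S)$ by the factor $\rho(S)/r(S)$ about a point of $S\cap D_2$. The image lies in $B(S)$ by convexity, lies in $D_4$ because its diameter is at most $2$, and contains a ball of radius $\rho(S)/C$ by fatness. These images are disjoint, so $\sum_{S\in\fI}\rho(S)^d\leq(4C)^d$. The estimates of the three steps now read
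\[\E|\fX_1|\leq\lambda Wk^{-1/(d-1)}=\lambda\Sigma,\qquad
\E|\fX_2|\leq3\lambda k\sum_{S\in\fI}\rho(S)^d\leq3\lambda\Sigma,\qquad
|\fX_3|<k\leq\Sigma.\]
Therefore $|\fX|\leq5\lambda\Sigma=1640\,C\sqrt d\,W^{1-1/d}$ for some choice of $H$.
\end{proof}

\end{document}
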